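\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumitem}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{definition*}{Definition}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\setlist[enumerate]{label=(\roman*)}

\title{\textbf{Strategic Learning about Correlated Attributes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A researcher divides a testing budget among normally distributed attributes, and a decision-maker with different weights acts on the results. For independent attributes, Benkert, Matyskov\'a and Starkov show that the researcher behaves like a single player with auxiliary weights. We extend this equivalence to every nonsingular covariance matrix, all weights and all budgets, by adjusting the single player's prior along with the weights. The auxiliary player is given in closed form for two attributes, by a convex program for affiliated attributes without overreaction, and by an asymptotic formula for large budgets. In general the auxiliary player must depend on the budget, and even deciding whether the researcher tests at all is NP-hard.
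\end{abstract}

\section{Introduction}

A ministry planning a vaccination campaign needs to know infection rates in several regions. The agency that runs the tests may rank the regions differently, and it can shape the campaign by choosing where to test. Rates in nearby regions move together. A test in one region therefore changes the ministry's beliefs about the others, whether or not the agency wants it to.

\citet{BMS}, henceforth BMS, study such situations when the attributes are independent. Their main result (their Theorem 2) says that a researcher with weights $\alpha^R$, facing a decision-maker with weights $\alpha^D$, allocates tests like a single player with weights
\begin{equation}\label{eq:BMS}
\hat\alpha_k=\sqrt{\max\{\lambda_k,0\}},\qquad \lambda_k:=\alpha^D_k\,(2\alpha^R_k-\alpha^D_k).
\end{equation}
They note that this equivalence generally fails under correlation, and they leave that case unsolved. In this paper, we remove the independence assumption.

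Section~\ref{sec:model} sets out the model, and Section~\ref{sec:single} treats a single player. Section~\ref{sec:strategic} contains our main result (Theorem~\ref{thm:main}). We construct an explicit family of single players, each of whom guarantees the researcher a certain payoff. The best guarantee equals the equilibrium payoff, and every equilibrium allocation is the unique solution of a player who offers it. The theorem places no restriction on the correlations, the weights or the budget, and it holds even when the researcher's problem is not concave. The squared auxiliary weight is $\lambda_k$, computed after projecting on the tested attributes, plus a squared spillover term. This term vanishes under independence.

In Section~\ref{sec:applications}, we identify the auxiliary player in three environments. With two attributes, correlation adds one explicit number to both $\lambda_1$ and $\lambda_2$ and subtracts another from both prior precisions (Proposition~\ref{prop:two}). With affiliated attributes and no overreaction, the equilibrium is unique and the auxiliary player solves a convex program (Theorem~\ref{thm:convex}). With any prior, generic weights and a large budget $T$, one explicit player reproduces the equilibrium up to $O(1/T)$ (Theorem~\ref{thm:large}).

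The general equivalence is less explicit than \eqref{eq:BMS} in three respects. The auxiliary player depends on the budget, is selected by a minimization, and may have an improper prior. We show that each feature is needed. Theorem~\ref{thm:large} rules out a budget-independent player. Section~\ref{sec:limits} shows that the problem is NP-hard if either affiliation or the absence of overreaction is dropped (Theorem~\ref{thm:hard}), and that proper priors cannot provide the guarantees (Proposition~\ref{prop:limits}). Section~\ref{sec:conclusion} concludes. All proofs are in the appendix.

\paragraph*{Related literature.}
Besides BMS, the closest papers are \citet{Bardhi} and \citet{LMS}. \citet{Bardhi} combines correlation with a conflict of interest, but her agent chooses which attributes to sample and does not divide a budget of precision. \citet{LMS} study such a budget under correlation, but for a single agent. Their ``perpetual substitutes'' condition is what we call affiliation.

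The researcher's objective turns out to be a posterior covariance. In experimental design, \citet{TA} minimize the squared covariance of two estimators and observe that this criterion can be equivalent to minimizing a single variance.

Several of our tools come from elsewhere. Rescaling a nonsymmetric operator and then taking its symmetric part is a classical device for principal eigenvalues \citep{DV,Holland}; see \citet{GL} for a related variational principle for capacities. The convexity in Theorem~\ref{thm:convex}(a) is a relative of the convexity of the Perron root in the diagonal \citep{Cohen,Friedland}. Our balancing condition resembles the one that arises when this root is minimized at fixed trace \citep{JSOD}. Those results rely on sign restrictions, which Theorem~\ref{thm:main} does not need. Lemma~\ref{lem:lottery} is a form of the determinantal identity of \citet[Theorem 1]{MDK}. Finally, optimizing over the diagonal of a general linear system is known to be NP-hard \citep[see][]{AVB}. Theorem~\ref{thm:hard} obtains hardness within the present model, for priors close to independence.

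\section{Model}\label{sec:model}

\subsection{Setup}

We use the game of BMS with a general prior.

\paragraph*{Players and attributes.} A researcher ($R$, he) gathers information, and a decision-maker ($D$, she) acts on it. The attributes $\tilde\theta=(\tilde\theta_1,\dots,\tilde\theta_K)$ are jointly normal with a positive definite covariance matrix $\Sigma$. We write $P:=\Sigma^{-1}$.

\paragraph*{Actions and timing.} Given a budget $T>0$, the researcher publicly picks an allocation in $\cT:=\{\tau\in\R^K_+:\sum_k\tau_k\le T\}$. Each attribute with $\tau_k>0$ is then publicly observed with independent normal noise of variance $1/\tau_k$. Finally, the decision-maker picks $d\in\R$.

\paragraph*{Payoffs.} Player $i$ receives $-(d-\alpha^i\cdot\theta)^2$. The weights $\alpha^D,\alpha^R\in\R^K$ are commonly known and may have any sign.

\paragraph*{Equilibrium.} The decision-maker updates by Bayes' rule and chooses the posterior mean of $\alpha^D\cdot\tilde\theta$. Let $V^R(\tau)$ be the researcher's resulting expected payoff. An allocation is \emph{optimal} if it maximizes $V^R$ on $\cT$. It is an \emph{equilibrium allocation} if, in addition, no optimal allocation tests a proper subset of the attributes that it tests. Such an allocation always exists. This tie-breaking rule extends that of BMS, under which an indifferent researcher abstains ($\tau=0$).

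\subsection{Preliminary analysis: belief updating}

Write $D_\tau:=\diag(\tau)$. Inequalities between vectors or matrices, weak or strict, hold in every entry. The symbols $\succeq0$ and $\succ0$ denote positive semidefiniteness and definiteness. The posterior covariance matrix is
\[
G(\tau):=(P+D_\tau)^{-1}.
\]
For a set $S$ of attributes and a weight vector $\alpha$, let
\[
P^S:=(\Sigma_{SS})^{-1},\qquad \alpha^S:=P^S(\Sigma\alpha)_S .
\]
Thus $P^S$ is the prior precision of $\tilde\theta_S$. The \emph{projected weights} $\alpha^S$ are the coefficients in the regression of $\alpha\cdot\tilde\theta$ on $\tilde\theta_S$. Under independence, $\alpha^S$ is just the restriction of $\alpha$ to $S$. We write $\cT_S$ for the allocations in $\cT$ that vanish outside $S$, and we identify them with vectors in $\R^S$.

\section{The single-player case}\label{sec:single}

Consider a single agent who faces the attributes in $S$, with weights $\alpha\in\R^S$ and a symmetric prior precision matrix $Q$. The \emph{single-player problem} $(\alpha,Q)$ is to minimize over $\cT_S$ the residual variance
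\begin{equation}\label{eq:sigma}
\sigma^2(\tau;\alpha,Q):=\sup_{w\in\R^S}\left\{2\alpha^\top w-w^\top(Q+D_\tau)w\right\}.
\end{equation}
When $Q+D_\tau\succ0$, this is the usual posterior variance $\alpha^\top(Q+D_\tau)^{-1}\alpha$. We call the prior \emph{proper} if $Q\succ0$. We also allow improper priors, under which some testing may be needed before the residual variance becomes finite. In all cases, \eqref{eq:sigma} is a supremum of affine functions of $\tau$. The problem is therefore convex and has a solution.

\begin{lemma}\label{lem:single}
Let $\tau\in\cT_S$ exhaust the budget, and let $Q+D_\tau\succeq0$. Suppose that $(Q+D_\tau)z=\alpha$ and that, for some $\xi>0$, we have $z_k^2\le\xi$ for all $k$, with equality whenever $\tau_k>0$. Then $\tau$ is the unique solution of $(\alpha,Q)$, and its residual variance is $\alpha^\top z$.
\end{lemma}

Here $z_k^2$ is the marginal value of testing attribute $k$. The lemma is the familiar rule that marginal values are equal across tested attributes.

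\section{Strategic players}\label{sec:strategic}

Define
\[
u:=\alpha^D,\qquad v:=2\alpha^R-\alpha^D,
\]
so that $\lambda_k=u_kv_k$. For a set $S$ of attributes, let
\[
\lambda^S_k:=u^S_kv^S_k,\qquad c_S:=\cov\big(u\cdot\tilde\theta,\;v\cdot\tilde\theta\mid\tilde\theta_S\big).
\]

\begin{lemma}\label{lem:loss}
We have $V^R(\tau)=V^R(0)+L(0)-L(\tau)$, where $L(\tau):=u^\top G(\tau)v$. If $\tau$ vanishes outside $S$, then $L(\tau)=c_S+L_S(\tau)$, where $L_S(\tau):=(u^S)^\top(P^S+D_\tau)^{-1}v^S$.
\end{lemma}

We call $L$ the researcher's \emph{loss}. With $x:=G(\tau)u$ and $y:=G(\tau)v$, his marginal value of testing attribute $k$ is $-\partial L/\partial\tau_k=x_ky_k$. Under correlation, its sign can depend on the tests of other attributes, so $L$ need be neither monotone nor convex. Even so, the researcher uses all of his budget or none of it.

\begin{lemma}\label{lem:all}
Suppose that $0$ is not optimal. Then every optimal $\tau$ exhausts the budget, and there is $\xi>0$ such that $x_ky_k\le\xi$ for all $k$, with equality whenever $\tau_k>0$.
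\end{lemma}

By Lemmas~\ref{lem:single} and~\ref{lem:all}, a nonzero equilibrium allocation $\tau^*$ solves the single-player problem with prior precision $P$ and weights $(P+D_{\tau^*})z$, where $z_k=\sqrt{\max\{x_ky_k,0\}}$. Under independence these weights are \eqref{eq:BMS}. Otherwise they depend on $\tau^*$, and the observation says little, because Lemma~\ref{lem:single} rationalizes every allocation that exhausts the budget. A useful equivalence needs a family of agents fixed in advance and a rule for choosing among them.

To build this family, take a nonempty set $S$ and a \emph{tilt} $\phi\in\R^S$. For $j,k\in S$, let
\begin{equation}\label{eq:tilt}
\hat\alpha_k:=\frac{e^{\phi_k}u^S_k+e^{-\phi_k}v^S_k}{2},\quad
\hat\Delta_k:=\frac{e^{\phi_k}u^S_k-e^{-\phi_k}v^S_k}{2},\quad
\hat P_{jk}:=P^S_{jk}\cosh(\phi_j-\phi_k).
\end{equation}
At $\phi=0$, these are the researcher's projected weights, the projected disagreement $(\alpha^D-\alpha^R)^S$, and the true precision. Tilting leaves $\hat\alpha_k^2-\hat\Delta_k^2=\lambda^S_k$ unchanged.

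\begin{definition*}
For a \emph{target} $\ell>0$, the \emph{auxiliary agent} $(S,\phi,\ell)$ is the single player with weights $\hat\alpha$ and prior precision
\[
\hat Q:=\hat P+\hat\Delta\hat\Delta^\top/\ell .
\]
The agent's \emph{guarantee} is $c_S+\ell$. The agent is \emph{feasible} if $\min_{\tau\in\cT_S}\sigma^2(\tau;\hat\alpha,\hat Q)\le\ell$. We also count as feasible a null agent, whose solution is $\tau=0$ and whose guarantee is $c_\emptyset=L(0)$. A \emph{best agent} is a feasible agent with the lowest guarantee.
\end{definition*}

The last term of $\hat Q$ acts as a free signal of precision $1/\ell$ about the tilted disagreement.

\begin{theorem}\label{thm:main}
For every $\Sigma\succ0$, all weights and every budget, the following hold.
\begin{enumerate}
\item For every auxiliary agent $(S,\phi,\ell)$ and every $\tau\in\R^S_+$, if $\sigma^2(\tau;\hat\alpha,\hat Q)\le\ell$, then $L(\tau)\le c_S+\ell$.
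\item A best agent exists, and the best guarantee equals $\min_{\cT}L$. Every solution of a best agent's problem is optimal for the researcher.
\item Every equilibrium allocation $\tau^*$ is the unique solution of some best agent's problem. If $\tau^*\ne0$, this agent can be chosen so that $S$ is the support of $\tau^*$ and
\begin{equation}\label{eq:weights}
\hat\alpha_k^2=\lambda^S_k+\hat\Delta_k^2,\qquad
\hat\Delta_k=\sum_{j\in S}P^S_{kj}\sinh(\phi_k-\phi_j)\,z_j\qquad(k\in S),
\end{equation}
where $z_j=\pm\sqrt\xi$ and $\xi$ is the marginal value in Lemma~\ref{lem:all}.
\end{enumerate}
\end{theorem}

Under independence, every term of the sum in \eqref{eq:weights} is zero. The agent then has the true prior, and $|\hat\alpha_k|=\sqrt{\lambda_k}$ on the tested attributes, as in \eqref{eq:BMS}.

Correlation changes the weights in two ways. First, a tested attribute stands in for untested ones, which replaces $\lambda_k$ by $\lambda^S_k$. Second, tests spill over among the tested attributes, which adds $\hat\Delta_k^2$.

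The theorem also gives $L(\tau^*)=c_S+\ell>c_S$. A researcher who tests would thus strictly prefer to have all the tested attributes revealed without noise. He may conceal attributes, but the noise in those he tests is due only to the budget.

\section{Applications}\label{sec:applications}

We now turn to three environments in which a suitable single player can be found directly.

\subsection{Two attributes}

The applications in BMS have two attributes. In this case there is a closed form for any correlation and any weights. Let $\Theta:=T+P_{11}+P_{22}$ and
\[
\rho:=\frac{\Theta-\sqrt{\Theta^2-4P_{12}^2}}{2},\qquad
\omega:=\frac{\rho(\lambda_1+\lambda_2)-P_{12}(u_1v_2+u_2v_1)}{\Theta-2\rho}.
\]

\begin{proposition}\label{prop:two}
Let $K=2$. If $\lambda_k+\omega>0$ for some $k$, let $\tau^\circ$ solve the single-player problem with \emph{independent} attributes, prior precisions $P_{kk}-\rho>0$, and weights
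\[
\alpha^\circ_k:=\sqrt{\max\{\lambda_k+\omega,0\}}.
\]
That is, $\tau^\circ_1=T-\tau^\circ_2$ is the point of $[0,T]$ nearest to $\frac{\alpha^\circ_1}{\alpha^\circ_1+\alpha^\circ_2}(\Theta-2\rho)-(P_{11}-\rho)$. Otherwise, let $\tau^\circ$ be whichever of $(T,0)$ and $(0,T)$ has the lower loss. If $L(\tau^\circ)<L(0)$, then $\tau^\circ$ is an equilibrium allocation. If not, the researcher abstains.
\end{proposition}

For example, let $\alpha^D=(1,0)$ and $\alpha^R=(1/2,1/2)$, so that $\lambda_1=\lambda_2=0$. Under independence the researcher abstains. Under any positive correlation, however small, he spends the whole budget and acts as if the two attributes were equally important.

\subsection{Affiliated attributes}

The attributes are \emph{affiliated} if $P_{jk}\le0$ for all $j\ne k$, that is, if all partial correlations are nonnegative. There is \emph{no overreaction} if $0\le\alpha^D\le2\alpha^R$, that is, if $u,v\ge0$. Let
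\[
S_0:=\{k:(\Sigma u)_k(\Sigma v)_k>0\}
\]
be the set of attributes with a positive marginal value at $\tau=0$.

\begin{lemma}\label{lem:support}
Let the attributes be affiliated and $u\ge0$. Then only attributes in $S_0$ are tested in equilibrium, and the researcher abstains if and only if $S_0=\emptyset$.
\end{lemma}

To allow some negative partial correlation as well, let $N_{jk}:=\max\{P_{jk},0\}$ for $j\ne k$ and $N_{kk}:=0$.

\begin{theorem}\label{thm:convex}
Suppose that one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item the attributes are affiliated, $u\ge0$, $S_0\ne\emptyset$, and $v^{S_0}\ge0$;
\item $u,v>0$, $P-N\succ0$, $N(P-N)^{-1}u<u/2$, and $N(P-N)^{-1}v<v/2$.
\end{enumerate}
Let $S=S_0$. Then $L_S$ is strictly convex on $\R^S_+$, and
\begin{equation}\label{eq:envelope}
L_S(\tau)=\min_{\phi\in\R^S}\sigma^2\big(\tau;\hat\alpha(\phi),\hat P(\phi)\big)\qquad\text{for all }\tau\in\R^S_+ .
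\end{equation}
The equilibrium allocation is unique. It is the unique solution of $(\hat\alpha(\phi^*),\hat P(\phi^*))$, where $\phi^*$ is any minimizer of
\[
\Phi(\phi):=\min_{\tau\in\cT_S}\sigma^2\big(\tau;\hat\alpha(\phi),\hat P(\phi)\big).
\]
A minimizer exists, and in case (a) the function $\Phi$ is convex.
\end{theorem}

Under affiliation, the condition $v^{S_0}\ge0$ holds whenever there is no overreaction, however strong the correlation. Under independence, it holds for all nonnegative weights, so Lemma~\ref{lem:support} and case (a) cover every instance of the baseline model of BMS. Case (b) holds on an explicit neighborhood of any independent prior when $u,v>0$.

\subsection{Large budgets}

We return to arbitrary priors. Noisy tests give the researcher the same payoff as a lottery over sets of attributes that are revealed exactly.

\begin{lemma}\label{lem:lottery}
We have $L(\tau)=\sum_S\pi_\tau(S)\,c_S$, where $\pi_\tau$ is the probability distribution on sets of attributes with $\pi_\tau(S)\propto\det(P_{S^cS^c})\prod_{k\in S}\tau_k$.
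\end{lemma}

For every $\Sigma$ and almost all weights, $c_S$ has a unique minimizer $S^*$.\footnote{We have $c_S-c_{S'}=u^\top[\var(\tilde\theta\mid\tilde\theta_S)-\var(\tilde\theta\mid\tilde\theta_{S'})]v$. This is a nonzero polynomial in $(u,v)$ when $S\ne S'$, because the diagonal of $\var(\tilde\theta\mid\tilde\theta_S)$ vanishes exactly on $S$.} If $S^*=\emptyset$, Lemma~\ref{lem:lottery} shows that the researcher abstains at every budget.

\begin{theorem}\label{thm:large}
Suppose that $c_S$ has a unique minimizer $S^*\neq\emptyset$, and write $S=S^*$. Then $\lambda^S_k>0$ for all $k\in S$. Define
\[
\alpha^\infty_k:=\sgn(u^S_k)\sqrt{\lambda^S_k},\qquad
Q^\infty_{jk}:=P^S_{jk}\,\frac{u^S_jv^S_k+u^S_kv^S_j}{2\alpha^\infty_j\alpha^\infty_k}.
\]
For all large $T$, the equilibrium allocation $\tau^*(T)$ is unique and has support $S$. The single-player problem $(\alpha^\infty,Q^\infty)$ has a unique solution $\tau^\infty(T)$, and
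\[
\tau^*(T)=\tau^\infty(T)+O(1/T).
\]
\begin{enumerate}
\item If the attributes in $S$ are independent, the error is zero for all large $T$.
\item Fix $\Sigma$. For almost all weights at which the attributes in $S^*$ are not independent, the error is of exact order $1/T$. Moreover, no fixed single-player problem, proper or not, has $\tau^*(T)$ as its unique solution for an unbounded set of budgets.
\end{enumerate}
\end{theorem}

Near any point with $\alpha^R=\alpha^D>0$, the set $S^*$ contains all attributes. By part (ii), independent priors are therefore the only ones that admit a budget-independent auxiliary player for all weights.

Under affiliation, $S^*$ is easy to find even when there is overreaction. The positive part in \eqref{eq:BMS} becomes a nonnegative least-squares fit.

\begin{corollary}\label{cor:nnls}
In Theorem~\ref{thm:large}, let the attributes be affiliated and $u\ge0$. Let $v^+$ minimize $\var((a-v)\cdot\tilde\theta)$ over $a\in\R^K_+$. Then $S^*$ is the support of $v^+$, and $\alpha^\infty_k=\sqrt{u^{S^*}_kv^+_k}$.
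\end{corollary}

\section{Limits of the equivalence}\label{sec:limits}

One might hope for a formula like \eqref{eq:BMS} that covers all priors. Unless $\mathrm P=\mathrm{NP}$, no such formula can be evaluated in polynomial time.

\begin{theorem}\label{thm:hard}
Fix $\bar\rho>0$. Consider games with rational data, nonnegative weights, and all pairwise correlations at most $\bar\rho$ in absolute value.
\begin{enumerate}
\item It is NP-hard to decide whether the researcher tests at all, even when there is no overreaction.
\item It is NP-hard to decide whether $\min_\cT L$ is below a given rational number, even when the attributes are affiliated.
\end{enumerate}
Both statements hold when all data are ratios of polynomially bounded integers.
\end{theorem}

Affiliation and the absence of overreaction thus give a convex program together, while either one alone leaves the problem NP-hard.

Our last result identifies the priors for which the loss is always convex in the absence of overreaction. It also shows that Theorem~\ref{thm:main} needs improper priors.

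\begin{proposition}\label{prop:limits}\leavevmode
\begin{enumerate}
\item The loss $L$ is convex on $\R^K_+$ for all weights without overreaction if and only if the attributes are affiliated.
\item There is a game with four affiliated attributes, no overreaction and a unique equilibrium allocation $\tau^*$, together with a vector $\tau'\in\R^4_+$, such that the following holds. The researcher strictly prefers $\tau^*$ to $\tau'$, but every single player with a proper prior whose problem is solved by $\tau^*$ weakly prefers $\tau'$ to $\tau^*$.
\end{enumerate}
\end{proposition}

In the game of part (ii), no agent with a proper prior can both choose $\tau^*$ and guarantee the equilibrium loss in the sense of Theorem~\ref{thm:main}(i).

\section{Conclusion}\label{sec:conclusion}

A misaligned researcher behaves like a single player under every correlation structure, provided that the player's prior is adjusted together with the weights. What is special about independence is that one player, given by a formula, serves for all budgets. Under correlation, explicit or convex solutions remain available for two attributes, for affiliated attributes without overreaction, and asymptotically for large budgets. We leave open how well the researcher's gain from testing can be approximated in polynomial time when attributes are affiliated and overreaction is allowed.

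\appendix
\section{Main Proofs}

\subsection{Proofs for Section \ref{sec:single}: The single-player case}

\subsubsection{Proof of Lemma \ref{lem:single}}

At $\tau$, the maximand in \eqref{eq:sigma} is concave in $w$ and stationary at $z$. Hence $\sigma^2(\tau;\alpha,Q)=\alpha^\top z$. For any $\tau'\in\cT_S$, taking $w=z$ gives
\[
\sigma^2(\tau';\alpha,Q)\ \ge\ \alpha^\top z+\xi T-\sum_k\tau'_kz_k^2\ \ge\ \alpha^\top z .
\]
Suppose that both inequalities bind. The second gives $\tau'_k=0=\tau_k$ whenever $z_k^2<\xi$. The first says that $z$ attains the supremum at $\tau'$. Then $(Q+D_{\tau'})z=\alpha$, so $\tau'_k=\tau_k$ whenever $z_k\ne0$. Hence $\tau'=\tau$.\qed

\subsection{Proofs for Section \ref{sec:strategic}: Strategic players}

\subsubsection{Proof of Lemma \ref{lem:loss}}

The posterior mean of $\tilde\theta$ has variance $\Sigma-G(\tau)$, and this matrix is also its covariance with $\tilde\theta$. The decision $\tilde d$ has a mean that does not depend on $\tau$. Therefore
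\[
V^R(\tau)-V^R(0)=2\cov(\tilde d,\alpha^R\cdot\tilde\theta)-\var(\tilde d)=u^\top(\Sigma-G(\tau))(2\alpha^R-u)=L(0)-L(\tau).
\]
Next, write $u\cdot\tilde\theta$ and $v\cdot\tilde\theta$ as $u^S\cdot\tilde\theta_S$ and $v^S\cdot\tilde\theta_S$ plus residuals. If $\tau$ vanishes outside $S$, the residuals are independent of $\tilde\theta_S$ and the signals, and their covariance is $c_S$. The posterior variance of $\tilde\theta_S$ is $(P^S+D_\tau)^{-1}$. The second claim follows, since $L(\tau)$ is the posterior covariance of $u\cdot\tilde\theta$ and $v\cdot\tilde\theta$.\qed

\subsubsection{Proof of Lemma \ref{lem:all}}

The constraints are linear. At an optimal $\tau$ there is therefore a multiplier $\xi\ge0$ with $x_ky_k\le\xi$, with equality on the support, and with $\xi=0$ if the budget is slack. Suppose that $\xi=0$. By the Sherman--Morrison formula,
\[
L(\tau+te_k)=L(\tau)-\frac{t\,x_ky_k}{1+tG_{kk}(\tau)}\qquad\text{for }t\ge-\tau_k,
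\]
where $e_k$ is the $k$th unit vector. The denominator is a ratio of positive determinants. Hence removing all tests from one tested attribute leaves $L$ unchanged. The new allocation is optimal and has a slack budget, so its multiplier is again zero. Repeating the step shows that $0$ is optimal, a contradiction.\qed

\subsubsection{Tilting identities}

Fix a nonempty $S$ and $\tau\in\R^S_+$. Let $M:=P^S+D_\tau$, $x:=M^{-1}u^S$ and $y:=M^{-1}v^S$. By the decomposition in the proof of Lemma~\ref{lem:loss}, these vectors are the $S$-coordinates of $G(\tau)u$ and $G(\tau)v$. Differentiating twice gives
\begin{equation}\label{eq:hessian}
\delta^\top\nabla^2L_S(\tau)\,\delta=2(D_\delta y)^\top M^{-1}(D_\delta x).
\end{equation}
For a tilt $\phi$, let $E:=\diag(e^{\phi_k})$, $B:=EME^{-1}$, $a:=Eu^S$ and $b:=E^{-1}v^S$. Then $a=\hat\alpha+\hat\Delta$, $b=\hat\alpha-\hat\Delta$, and
\begin{equation}\label{eq:B}
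\tfrac12(B+B^\top)=\hat P+D_\tau,\qquad \det B>0,\qquad b^\top B^{-1}a=L_S(\tau).
\end{equation}
Consequently, for all $\ell>0$ and $w\in\R^S$,
\begin{equation}\label{eq:form}
w^\top\big(B-ab^\top/\ell\big)w=w^\top(\hat Q+D_\tau)w-(\hat\alpha^\top w)^2/\ell .
\end{equation}

If $x_ky_k>0$ for all $k\in S$, we call $\phi_k:=\frac12\log(y_k/x_k)$ the \emph{balancing tilt} at $\tau$. For this tilt, the vector $z:=Ex=E^{-1}y$ satisfies
\begin{equation}\label{eq:z}
z_k^2=x_ky_k,\qquad Bz=a,\qquad B^\top z=b,\qquad a^\top z=b^\top z=L_S(\tau).
\end{equation}
Taking half-sums and half-differences gives
\begin{equation}\label{eq:balance}
\begin{aligned}
(\hat P+D_\tau)z&=\hat\alpha, &\qquad \hat\alpha^\top z&=L_S(\tau),\\
\textstyle\sum_jP^S_{kj}\sinh(\phi_k-\phi_j)z_j&=\hat\Delta_k, & \hat\Delta^\top z&=0.
\end{aligned}
\end{equation}
Finally, \eqref{eq:hessian} becomes
\begin{equation}\label{eq:hessianB}
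\delta^\top\nabla^2L_S(\tau)\,\delta=2(D_\delta z)^\top B^{-1}(D_\delta z).
\end{equation}

\subsubsection{Proof of Theorem \ref{thm:main}}

We use the following fact twice. If a real square matrix $A$ satisfies $w^\top Aw\ge0$ for all real $w$, then $\det A\ge0$. Indeed, its real eigenvalues are nonnegative, and the others come in conjugate pairs.

\paragraph*{Step 1: part (i).} Let $\sigma^2(\tau;\hat\alpha,\hat Q)\le\ell$. Replacing $w$ by $tw$ in \eqref{eq:sigma} gives
\[
t^2\,w^\top(\hat Q+D_\tau)w-2t\,\hat\alpha^\top w+\ell\ge0\qquad\text{for all }t\in\R .
\]
Hence $(\hat\alpha^\top w)^2\le\ell\,w^\top(\hat Q+D_\tau)w$, so the form in \eqref{eq:form} is nonnegative. By the fact above and \eqref{eq:B},
\[
0\le\det\big(B-ab^\top/\ell\big)=\det B\cdot\big(1-L_S(\tau)/\ell\big).
\]
Thus $L_S(\tau)\le\ell$, and Lemma~\ref{lem:loss} gives (i).

\paragraph*{Step 2: the second-order condition.} Let $\tau\ne0$ be an equilibrium allocation with support $S$. Then $0$ is not optimal. By Lemma~\ref{lem:all}, the budget is exhausted and $x_ky_k=\xi>0$ on $S$. Take the balancing tilt, so that $z_k^2=\xi$ on $S$, and put $\ell:=L_S(\tau)$.

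If $\delta\in\R^S$ and $\sum_k\delta_k=0$, then $\tau+t\delta\in\cT_S$ for small $|t|$. So \eqref{eq:hessianB} is nonnegative for such $\delta$. Since $z^\top D_\delta z=\xi\sum_k\delta_k$, the corresponding vectors $D_\delta z$ fill the hyperplane $z^\perp$. Therefore
\begin{equation}\label{eq:soc}
\eta^\top B^{-1}\eta\ge0\qquad\text{for all }\eta\perp z .
\end{equation}

\paragraph*{Step 3: the target is positive.} Choose an orthonormal basis whose first vector is $z/\|z\|$. In this basis, let $C$ be $B^{-1}$ with its first row and column deleted. By \eqref{eq:soc}, $\det C\ge0$; an empty determinant is $1$. Cramer's rule for the inverse of $B^{-1}$ gives
\[
\frac{\ell}{\|z\|^2}=\frac{z^\top Bz}{\|z\|^2}=\det C\cdot\det B\ge0 .
\]
Suppose that $\ell=0$, and let $\delta_k:=u^S_k/x_k$. Then $\delta\neq0$, because $u^S=Mx\ne0$. Also $\sum_k\delta_k=(u^S)^\top y/\xi=\ell/\xi=0$. Since $(M+tD_\delta)x=(1+t)u^S$, we have
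\[
L_S(\tau+t\delta)=\ell/(1+t)=0
\]
for all $t\ge0$ with $\tau+t\delta\ge0$. Raising $t$ until a coordinate vanishes yields an optimal allocation with a strictly smaller support. This contradicts the definition of equilibrium. Hence $\ell>0$.

\paragraph*{Step 4: the agent $(S,\phi,\ell)$ chooses $\tau$.} If $b^\top w'=0$, then $Bw'\perp z$ by \eqref{eq:z}, and \eqref{eq:soc} gives $w'^\top Bw'\ge0$. For arbitrary $w$, apply this to $w':=w-tz$ with $t:=b^\top w/\ell$. By \eqref{eq:z},
\[
0\le w'^\top Bw'=w^\top Bw-t(a^\top w+b^\top w)+t^2\ell=w^\top\big(B-ab^\top/\ell\big)w .
\]
By \eqref{eq:form}, this implies $\hat Q+D_\tau\succeq0$. By \eqref{eq:balance}, $(\hat Q+D_\tau)z=\hat\alpha$ and $\hat\alpha^\top z=\ell$. Lemma~\ref{lem:single} now shows that $\tau$ is the agent's unique solution, with residual variance $\ell$. The agent is therefore feasible, with guarantee $c_S+\ell=L(\tau)$. Equation \eqref{eq:weights} follows from \eqref{eq:tilt} and \eqref{eq:balance}.

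\paragraph*{Step 5: parts (ii) and (iii).} By (i), the loss at any solution of a feasible agent's problem is at most that agent's guarantee. So no feasible agent has a guarantee below $\min_\cT L$. This value is attained by the agent of Step 4 for each nonzero equilibrium allocation, and by the null agent if the equilibrium allocation is $0$. Both parts follow.\qed

\subsection{Proofs for Section \ref{sec:applications}: Applications}

We use standard facts on M-matrices \citep[Chapter 6]{BP}. Let $A\succ0$ have nonpositive off-diagonal entries, and let its graph join $j\neq k$ when $A_{jk}\ne0$. Then $A^{-1}\ge0$, and $(A^{-1})_{jk}>0$ exactly when $j$ and $k$ lie in the same connected component. Block inversion gives
\[
P^S=P_{SS}-P_{SS^c}(P_{S^cS^c})^{-1}P_{S^cS},\qquad
\alpha^S=\alpha_S-P_{SS^c}(P_{S^cS^c})^{-1}\alpha_{S^c},
\]
and
\begin{equation}\label{eq:cS}
c_S=u_{S^c}^\top(P_{S^cS^c})^{-1}v_{S^c}=u^\top\Sigma v-(u^S)^\top(\Sigma v)_S .
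\end{equation}
Under affiliation, it follows that $P^S$ has nonpositive off-diagonal entries, and that $\alpha\ge0$ implies $\alpha^S\ge0$.

\subsubsection{Proof of Proposition \ref{prop:two}}

Let $\tau_1+\tau_2=T$ and $d_k:=P_{kk}+\tau_k$, so that $d_1+d_2=\Theta$. Then
\[
L(\tau)=\frac{\lambda_1d_2+\lambda_2d_1-P_{12}(u_1v_2+u_2v_1)}{d_1d_2-P_{12}^2}.
\]
Since $\rho(\Theta-\rho)=P_{12}^2$, the denominator equals $(d_1-\rho)(d_2-\rho)$. The two factors have a positive product and the positive sum $\Theta-2\rho$, so both are positive. Taking $\tau_k=0$ gives $P_{kk}>\rho$. By the definition of $\omega$, the numerator equals $(\lambda_1+\omega)(d_2-\rho)+(\lambda_2+\omega)(d_1-\rho)$. On the budget line, therefore,
\[
L(\tau)=\frac{\lambda_1+\omega}{P_{11}-\rho+\tau_1}+\frac{\lambda_2+\omega}{P_{22}-\rho+\tau_2}.
\]
If both numerators are positive, this is the stated single-player objective. It is strictly convex, and the first-order condition gives $\tau^\circ$. If exactly one numerator is positive, $L$ is strictly monotone on the line and is minimized by testing only that attribute, which is again $\tau^\circ$. If neither is positive, $L$ is concave on the line and is minimized at an endpoint. By Lemma~\ref{lem:all}, it remains only to compare $\tau^\circ$ with $0$.\qed

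\subsubsection{Proof of Lemma \ref{lem:support}}

Let $\tau\ne0$ be an equilibrium allocation, with $x=G(\tau)u\ge0$ and $y=G(\tau)v$. By Lemma~\ref{lem:all}, $x_k,y_k>0$ on the support. Hence $D_\tau x\ge0$ and $D_\tau y\ge0$. Since $\Sigma\ge0$,
\[
\Sigma u=x+\Sigma D_\tau x\ge x,\qquad \Sigma v=y+\Sigma D_\tau y\ge y .
\]
So the support lies in $S_0$. Conversely, if $k\in S_0$, then $\partial L/\partial\tau_k<0$ at $0$, and $0$ is not optimal.\qed

\subsubsection{Proof of Theorem \ref{thm:convex}}

Let $\langle A\rangle$ be the matrix with the same diagonal as $A$ and with off-diagonal entries $-|A_{jk}|$.

\paragraph*{Step 1: signs.} We claim that for every $\tau\in\R^S_+$ we have $x,y>0$, $\langle M\rangle x\ge0$ and $\langle M\rangle y\ge0$, and that $\langle M\rangle x$ has a positive entry in each component of the graph of $M$.

In case (a), $\langle M\rangle=M$, $Mx=u^S\ge0$ and $My=v^S\ge0$. Since $\Sigma u\ge0$, the definition of $S_0$ gives $(P^S)^{-1}u^S=(\Sigma u)_S>0$ and $(P^S)^{-1}v^S=(\Sigma v)_S>0$. So $u^S$ and $v^S$ each have a positive entry in every component. The graph does not depend on $\tau$, so $x,y>0$.

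In case (b), work with all attributes. Let $M_0:=P-N+D_\tau$ and $H:=NM_0^{-1}\ge0$. We have $(P-N)^{-1}-M_0^{-1}=(P-N)^{-1}D_\tau M_0^{-1}\ge0$, so $Hu<u/2$. The map $t\mapsto u-Ht$ thus sends the box $[0,u]$ into itself. It has a fixed point $t$, and $t\ge u-Hu>u/2$. Since $MM_0^{-1}t=t+Ht=u$, we get
\[
x=M_0^{-1}t>0,\qquad \langle M\rangle x=(M_0-N)x=t-Ht=2t-u>0 .
\]
The same argument applies to $y$. At $\tau=0$, it shows that $S_0$ contains all attributes.

\paragraph*{Step 2: strict convexity.} Take the balancing tilt at $\tau$, so that $z>0$, and let $\hat M:=\hat P+D_\tau$. The vector
\[
q:=\langle\hat M\rangle z=\tfrac12\big(E\langle M\rangle x+E^{-1}\langle M\rangle y\big)
\]
is nonnegative and has a positive entry in each component. For any $w$,
\[
w^\top\hat Mw\ \ge\ |w|^\top\langle\hat M\rangle|w|=\sum_k\frac{q_k}{z_k}w_k^2+\sum_{j<k}|\hat M_{jk}|z_jz_k\left(\frac{|w_j|}{z_j}-\frac{|w_k|}{z_k}\right)^2 .
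\]
If the right side is zero, then $|w_k|/z_k$ is constant on each component and vanishes somewhere in it, so $w=0$. Hence $\hat M\succ0$. For $\delta\ne0$, put $w:=B^{-1}D_\delta z\ne0$. Then \eqref{eq:hessianB} equals $2w^\top\hat Mw>0$, so $L_S$ is strictly convex.

\paragraph*{Step 3: the envelope.} For an arbitrary tilt, take $w=Ex$ in \eqref{eq:sigma}. Since $Bw=a$,
\[
\sigma^2(\tau;\hat\alpha,\hat P)\ \ge\ (a+b)^\top w-w^\top Bw=b^\top w=L_S(\tau).
\]
For the balancing tilt, $\hat M\succ0$ and \eqref{eq:balance} give equality. This proves \eqref{eq:envelope}.

Every equilibrium allocation lies in $\cT_S$, by Lemma~\ref{lem:support} in case (a) and by Step 1 in case (b). It is therefore the unique minimizer $\tau^*$ of $L_S$ on $\cT_S$. By \eqref{eq:envelope}, $\Phi\ge L_S(\tau^*)$, with equality at the balancing tilt of $\tau^*$. If $\phi^*$ minimizes $\Phi$ and $\tau$ solves the corresponding problem, then $L_S(\tau)\le\Phi(\phi^*)=L_S(\tau^*)$. Hence $\tau=\tau^*$.

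\paragraph*{Step 4: convexity of $\Phi$.} In case (a), $\hat\alpha\ge0$ and $\hat P_{jk}\le0$ for $j\ne k$. Replacing $w$ by $|w|$ does not lower the maximand in \eqref{eq:sigma}, so we may restrict it to $w\ge0$. For such $w$, the maximand is
\[
\sum_kw_k\big(e^{\phi_k}u^S_k+e^{-\phi_k}v^S_k\big)+\sum_{j\ne k}|P^S_{jk}|w_jw_k\cosh(\phi_j-\phi_k)-\sum_k(P^S_{kk}+\tau_k)w_k^2 ,
\]
which is jointly convex in $(\phi,\tau)$. Taking the supremum over $w$ and then the minimum over $\cT_S$ preserves convexity.\qed

\subsubsection{Proof of Lemma \ref{lem:lottery}}

For any square matrix $A$, multilinearity gives $\det(A+D_\tau)=\sum_S\det(A_{S^cS^c})\prod_{k\in S}\tau_k$. Take $A=P+vu^\top$. The matrix determinant lemma and \eqref{eq:cS} yield
\[
\det(P+D_\tau)\,(1+L(\tau))=\sum_S\det(P_{S^cS^c})\,(1+c_S)\prod_{k\in S}\tau_k .
\]
Dividing by the same expansion for $A=P$ proves the claim.\qed

\subsubsection{Proof of Theorem \ref{thm:large}}

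For $k\in S=S^*$, the decomposition in the proof of Lemma~\ref{lem:loss} gives
\[
c_{S\setminus\{k\}}-c_S=\lambda^S_k\var(\tilde\theta_k\mid\tilde\theta_{S\setminus\{k\}}).
\]
Hence $\lambda^S_k>0$. Replacing an attribute by its negative changes neither the researcher's nor the single player's objective. We may thus assume $u^S,v^S>0$. With $\phi^\infty_k:=\frac12\log(v^S_k/u^S_k)$, we have $\alpha^\infty=\hat\alpha(\phi^\infty)$ and $Q^\infty=\hat P(\phi^\infty)$.

\paragraph*{Step 1: support and uniqueness.} Let $\gamma:=\min_{S'\ne S}(c_{S'}-c_S)>0$. By Lemma~\ref{lem:lottery}, an equal split over $S$ has loss $c_S+O(1/T)$. So every optimal $\tau$ satisfies
\[
\gamma\,(1-\pi_\tau(S))\le L(\tau)-c_S=O(1/T).
\]
For $k\in S$, the ratio $\pi_\tau(S\setminus\{k\})/\pi_\tau(S)$ is a positive constant divided by $\tau_k$. Hence there is $\kappa>0$ such that $\tau_k\ge\kappa T$ for all $k\in S$ and all large $T$.

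Suppose that $\tau_j>0$ for some $j\notin S$. Then the lottery includes $j$ with positive probability. Conditional on this event, its mean is at least $c_S+\gamma$, which exceeds $L(\tau)$ for large $T$. Conditional on excluding $j$, its mean is therefore below $L(\tau)$. But the latter mean is the loss after setting $\tau_j=0$, a contradiction.

All optimal allocations thus lie in the convex set $\{\tau\in\cT_S:\tau_k\ge\kappa T\text{ for }k\in S\}$. Uniformly on this set, $M^{-1}=D_\tau^{-1}+O(T^{-2})$. By \eqref{eq:hessian},
\[
\nabla^2L_S=2\diag(\lambda^S_k/\tau_k^3)+O(T^{-4})\succ0
\]
for large $T$. So the optimum is unique.

\paragraph*{Step 2: expansion.} At $\tau^*$, we have $x_k=u^S_k/\tau^*_k+O(T^{-2})$ and $y_k=v^S_k/\tau^*_k+O(T^{-2})$. Hence $z=\varepsilon\one$, where $\varepsilon:=\sqrt\xi$ is of exact order $1/T$. The balancing tilt is $\phi=\phi^\infty+\psi$ with $\psi=O(\varepsilon)$. Equations \eqref{eq:balance} read
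\[
\alpha^\infty_k\sinh\psi_k=\varepsilon\sum_jP^S_{kj}\sinh(\phi_k-\phi_j),\qquad
\tau^*_k=\frac{\alpha^\infty_k\cosh\psi_k}{\varepsilon}-\sum_jP^S_{kj}\cosh(\phi_k-\phi_j).
\]
Let $F_{kj}:=P^S_{kj}\sinh(\phi^\infty_k-\phi^\infty_j)$ and $f_k:=\sum_jF_{kj}$. The first equation gives $\psi_k=\varepsilon f_k/\alpha^\infty_k+O(\varepsilon^2)$. The second then gives
\begin{equation}\label{eq:expansion}
\tau^*=\frac{\alpha^\infty}{\varepsilon}-Q^\infty\one+\varepsilon g+O(\varepsilon^2),\qquad
g_k:=-\frac{f_k^2}{2\alpha^\infty_k}+\sum_j\frac{F_{kj}f_j}{\alpha^\infty_j}.
\end{equation}
Let $\tau^\infty:=\zeta\alpha^\infty-Q^\infty\one$, with $\zeta$ chosen to exhaust the budget. For large $T$, we have $\tau^\infty>0$ and $Q^\infty+D_{\tau^\infty}\succ0$. Lemma~\ref{lem:single}, with $z=\one/\zeta$, shows that $\tau^\infty$ is the unique solution of $(\alpha^\infty,Q^\infty)$. Both $\tau^*$ and $\tau^\infty$ sum to $T$, so
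\begin{equation}\label{eq:error}
\tau^*-\tau^\infty=\varepsilon\left(g-\frac{\one^\top g}{\one^\top\alpha^\infty}\,\alpha^\infty\right)+O(\varepsilon^2).
\end{equation}
This proves the $O(1/T)$ bound. If $P^S$ is diagonal, then $L_S=\sigma^2(\,\cdot\,;\alpha^\infty,Q^\infty)$, which gives (i).

\paragraph*{Step 3: the order is exact.} There are finitely many sets $S$ and sign patterns, so fix one of each, with $P^S_{kj}\ne0$ for some $j\ne k$. The map from weights to $(u^S,v^S)$ is linear and onto. The map $(u^S,v^S)\mapsto(\alpha^\infty,\phi^\infty)$ is a diffeomorphism on the positive orthant. It thus suffices to consider almost all $(\alpha^\infty,\phi^\infty)$.

As a function of $\phi^\infty$, $f_k$ is analytic and has a nonzero derivative in $\phi^\infty_j$. So $f_k\ne0$ almost everywhere. For such $\phi^\infty$, the difference $g_k/\alpha^\infty_k-g_j/\alpha^\infty_j$ is a polynomial in the variables $1/\alpha^\infty_i$. Its coefficient on $(1/\alpha^\infty_k)^2$ is $-f_k^2/2\ne0$. Hence, almost everywhere, $g$ is not a multiple of $\alpha^\infty$, and \eqref{eq:error} is of exact order $1/T$.

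For these weights, $\tau^*(T)$ eventually avoids any given straight line. By \eqref{eq:expansion}, its distance from the line $\{\zeta\alpha^\infty-Q^\infty\one:\zeta\in\R\}$ is of exact order $1/T$. Since it tends to infinity along that line, its distance from any other line is eventually bounded away from zero.

\paragraph*{Step 4: no fixed player.} Suppose that a problem $(\alpha,Q)$, on a set $S'\supseteq S$, has $\tau^*(T)$ as its unique solution for arbitrarily large $T$. By uniqueness, the residual variance at these solutions is finite. For $\tau\in\cT_S$, take the supremum in \eqref{eq:sigma} first over the coordinates in $S'\setminus S$. This step does not involve $\tau$, and it leaves a finite quadratic function of $w_S$. So on $\cT_S$ the objective is a constant plus $\sigma^2(\tau;\alpha',Q')$, for some fixed $(\alpha',Q')$.

For large $T$, we have $Q'+D_\tau\succ0$ near $\tau^*$. Uniqueness then forces $\alpha'\ne0$. The first-order condition gives $(Q'+D_{\tau^*})^{-1}\alpha'=s/\zeta$ for some $\zeta>0$ and $s\in\{\pm1\}^S$. That is,
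\[
\tau^*_k=\zeta s_k\alpha'_k-s_k(Q's)_k\qquad(k\in S).
\]
Thus $\tau^*(T)$ lies on one of finitely many fixed lines, which contradicts Step 3.\qed

\subsubsection{Proof of Corollary \ref{cor:nnls}}

Let $S^+$ be the support of $v^+$. The optimality conditions say that $w:=\Sigma(v^+-v)$ is nonnegative and vanishes on $S^+$. Apply the first formula in \eqref{eq:cS} to $v^+$ and the second to $v-v^+$. This gives
\[
c_S=u_{S^c}^\top(P_{S^cS^c})^{-1}v^+_{S^c}+(u^S)^\top w_S-u^\top w .
\]
The first two terms are nonnegative and vanish at $S=S^+$. Hence $S^*=S^+$. On this set, $(\Sigma v)_S=(\Sigma v^+)_S=\Sigma_{SS}v^+_S$, so $v^S=v^+_S$.\qed

\subsection{Proofs for Section \ref{sec:limits}: Limits of the equivalence}

\subsubsection{Proof of Theorem \ref{thm:hard}}

\paragraph*{Step 1: encoding a bilinear function.} Split the attributes into sets $\cI$ and $\cJ$. Let $W$ be symmetric, with nonzero entries only between $\cI$ and $\cJ$. Let $h\in\R^K$ vanish on $\cJ$, and define
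\[
f(r):=\sum_{i\in\cI,\,j\in\cJ}W_{ij}r_ir_j-\sum_{i\in\cI}h_ir_i .
\]
Given scales $p_k>0$ and $\epsilon>0$ with $\epsilon\|W\|\le1/2$ and $\epsilon|h_i|\le1$, consider the game
\[
P=D_p(I+\epsilon W)D_p,\qquad u=D_p\one_\cI,\qquad v=D_p(\one_\cJ+\epsilon h).
\]
The weights $\alpha^D=u$ and $\alpha^R=(u+v)/2$ are nonnegative. There is no overreaction if $h\ge0$, and the attributes are affiliated if $W\le0$. Since $\|(I+\epsilon W)^{-1}-I\|\le2\epsilon\|W\|$, all correlations are at most $\bar\rho$ in absolute value once $\epsilon\|W\|$ is below a constant that depends on $\bar\rho$.

Put $r_k:=p_k^2/(p_k^2+\tau_k)\in(0,1]$. Then $L(\tau)=\one_\cI^\top(D_r^{-1}+\epsilon W)^{-1}(\one_\cJ+\epsilon h)$. By the Neumann series, the inverse equals $D_r-\epsilon D_rWD_r$ up to a matrix of norm at most $2\epsilon^2\|W\|^2$. Moreover, $\one_\cI^\top D_r\one_\cJ=0$ and $\one_\cI^\top D_rWD_rh=0$. Therefore
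\begin{equation}\label{eq:approx}
\big|L(\tau)/\epsilon+f(r)\big|\le2K\|W\|^2\epsilon .
\end{equation}
Letting $\tau_k\to\infty$ on $S$, with $\tau_k=0$ elsewhere, gives the same bound for $c_S$ and the vertex $r=\one_{S^c}$.

We reduce from the NP-complete problems \textsc{Max Cut} and \textsc{Clique} \citep{GJ}. In both, the graph has nodes $1,\dots,n$, with $n\ge2$, and edge set $\cE$. All numbers below, including $\epsilon$, can be taken to be ratios of polynomially bounded integers.

\paragraph*{Step 2: part (i).} Given $1\le m\le|\cE|$, we ask whether some cut has more than $m$ edges. Let $\cI=\{0,1,\dots,n\}$. Let $\cJ$ consist of a symbol $*$ and both orientations $(i,j)$ and $(j,i)$ of every edge. Set all $p_k=1$ and
\[
f(r)=\sum_{(i,j)}r_{(i,j)}\,(r_i-r_j+2r_0)+\frac{r_*}{2n}\sum_{i=1}^nr_i-(4|\cE|-m)\,r_0 .
\]
Here $h\ge0$ and $f(\one)=m+1/2$. Choose $\epsilon$ so that the bound in \eqref{eq:approx} is at most $1/(8n)$. Consider the vertices $r\in\{0,1\}^K$ other than $\one$.

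If $r_0=1$, every bracket $r_i-r_j+2$ is at least $1$, and the brackets sum to $4|\cE|$. Some coordinate of $r$ is zero, so $f(r)\le f(\one)-1/(2n)$.

If $r_0=0$, let $U:=\{i\ge1:r_i=1\}$. The first sum is at most the size of the cut defined by $U$, with equality for a suitable choice of the $r_{(i,j)}$. The second term lies in $[0,|U|/(2n)]$.

Suppose that no cut exceeds $m$. The cut is empty when $|U|=n$, so in all cases $f(r)\le f(\one)-1/(2n)$. By \eqref{eq:approx}, $c_S>c_\emptyset$ for all $S\neq\emptyset$. By Lemma~\ref{lem:lottery}, the researcher abstains at every budget.

Suppose instead that some cut exceeds $m$. Then some vertex has $f\ge f(\one)+1/2$. Give $T/K$ tests to each of its zero coordinates, which moves each of them by at most $K/T$. Fix $T$ polynomially large, so that any such move changes $f$ by at most $1/4$. By \eqref{eq:approx}, this allocation is strictly better than abstaining.

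\paragraph*{Step 3: part (ii).} Given $2\le m\le n$, we ask whether there is a clique of size $m$. Let $\cJ=\{1,\dots,n\}$. Let $\cI$ consist of the edges and of a copy $j'$ of each node $j$. Set
\[
\kappa:=\frac1{16n^2},\qquad \Lambda:=\frac{9n^2}{\kappa^2},\qquad \eta:=\frac1{8\Lambda|\cI|},\qquad T:=m+\frac1{8\Lambda},\qquad H:=\Lambda m+\binom m2 .
\]
Let $p_k=1$ on $\cJ$, let $p_k=\eta$ on $\cI$, and take
\[
f(r)=\Lambda\sum_{j=1}^nr_{j'}\,(3-4r_j)+\sum_{e=\{i,j\}\in\cE}r_e\,(3-2r_i-2r_j).
\]
Here $W\le0$. Choose $\epsilon$ so that the bound in \eqref{eq:approx} is at most $1/8$.

Suppose that $U$ is a clique of size $m$. On $\cJ$, give one test to each node in $U$ and none to the other nodes. On $\cI$, give no tests to the copies of nodes in $U$ or to the edges inside $U$, and give $\eta$ tests to every other attribute. This allocation is within the budget. The untested attributes in $\cI$ contribute exactly $H$ to $f$. Each of the others has $r_k\le\eta$ and a bracket of at least $-1$. Hence $f\ge H-1/8$.

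Suppose instead that there is no such clique, and take any $\tau\in\cT$. With $\chi(t):=\max\{3-4/(1+t),0\}$,
\[
f\le\Lambda\sum_{j=1}^n\chi(\tau_j)+\sum_{\{i,j\}\in\cE}\max\{3-2r_i-2r_j,0\}.
\]
We have $t-\chi(t)=\min\{t,\,(t-1)^2/(1+t)\}\ge0$. This difference is at least $\kappa^2/3$ when $t$ is farther than $\kappa$ from both $0$ and $1$. If some $\tau_j$ with $j\in\cJ$ is that far, then
\[
f\le\Lambda T-3n^2+3|\cE|\le\Lambda m+1/8\le H-7/8 .
\]
Otherwise, let $U$ be the set of nodes with $|\tau_j-1|\le\kappa$. Then $|U|\le T+n\kappa<m+1$, so $U$ spans at most $\binom m2-1$ edges. Rounding each $\tau_j$ to $0$ or $1$ changes each edge term by at most $4\kappa$. After rounding, an edge term is $1$ if the edge lies inside $U$, and $0$ otherwise. Hence
\[
f\le\Lambda T+\binom m2-1+4\kappa|\cE|\le H-3/4 .
\]
By \eqref{eq:approx}, $\min_\cT L\le-\epsilon(H-1/4)$ if there is a clique of size $m$, and $\min_\cT L\ge-\epsilon(H-5/8)$ if there is none.\qed

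\subsubsection{Proof of Proposition \ref{prop:limits}}

\paragraph*{Part (i).} Under affiliation, Theorem~\ref{thm:convex} gives convexity for $u,v>0$, and taking limits gives it for $u,v\ge0$. Conversely, let $P_{jk}>0$ for some $j\ne k$, and take $u=e_j$ and $v=e_k$. Then $L(t\one)=-P_{jk}/t^2+O(t^{-3})$ is negative for large $t$ and tends to zero. A bounded convex function on $[0,\infty)$ is nonincreasing, so $L$ is not convex.

\paragraph*{Part (ii).} Let $P$ consist of two diagonal blocks $\left(\begin{smallmatrix}2&-1\\-1&2\end{smallmatrix}\right)$. Let $\alpha^D=(1,0,1,0)$, $\alpha^R=\frac12\one$ and $T=48$. Then
\[
L(\tau)=\frac1{(2+\tau_1)(2+\tau_2)-1}+\frac1{(2+\tau_3)(2+\tau_4)-1}.
\]
By Theorem~\ref{thm:convex} and symmetry, $\tau^*=(12,12,12,12)$. For $\tau':=(8,8,24,24)$, we have $L(\tau')=\frac1{99}+\frac1{675}>\frac2{195}=L(\tau^*)$.

Now take a single player with weights $\alpha$ and prior covariance $C\succ0$. In terms of the noise variances $\nu_k:=1/\tau_k$, the residual variance is
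\[
\alpha^\top C\alpha-(C\alpha)^\top(C+D_\nu)^{-1}C\alpha ,
\]
which is concave in $\nu$. If $\tau^*$ solves this player's problem, the four partial derivatives in $\tau$ are equal at $\tau^*$. The coordinates of $\tau^*$ are equal, so the partial derivatives in $\nu$ are equal too. Both $\tau^*$ and $\tau'$ have $\sum_k\nu_k=1/3$. By concavity, the residual variance at $\tau'$ is at most that at $\tau^*$.\qed

\end{document}
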